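\documentclass[nofootinbib,aps,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\eV}{{\rm eV}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}

\begin{document}
\title{\LARGE TeV Scale Leptogenesis and Dark Matter\\ for Arbitrary Light Neutrino Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the neutrinophilic two Higgs doublet model ($\nu$2HDM), leptogenesis from the decay of hierarchical TeV scale right-handed neutrinos has required a lightest neutrino mass $m_1\lesssim10^{-11}$ eV. We remove this condition in the model of Liu, Han, Jin and Yang, which contains a dark fermion $\chi$ and a dark scalar $\phi$. No field or interaction is added. We take $\chi$ heavier than $N_1$, so that a thermal relic population of $\chi$ decays around sphaleron freeze-out. The lepton asymmetry comes from the interference of the on-shell $N_1$ with the off-shell $N_2$, and it is not subject to the Davidson-Ibarra bound. Solving the three-flavor Boltzmann equations in closed form gives a lower bound on the baryon asymmetry that is independent of the PMNS matrix. The observed asymmetry is then obtained at $M_1=2.4$ TeV for every light neutrino mass matrix allowed by laboratory data, from $m_1=0$ to $0.45$ eV and in either ordering. Two right-handed neutrinos suffice when $m_1=0$. The dark matter is the scalar $\phi$, produced by freeze-out.
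\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses, the baryon asymmetry and dark matter (DM) all call for new particles. Right-handed neutrinos $N_i$ explain the first two through the seesaw mechanism \cite{Minkowski} and leptogenesis \cite{FY}. For hierarchical masses, the Davidson-Ibarra bound \cite{DI} pushes the lightest of them to $M_1\gtrsim10^9$ GeV. In the $\nu$2HDM \cite{Ma} the $N_i$ couple to a second doublet with a small vacuum expectation value $v_\nu$, and this scale can be much lower \cite{HS,CFV}. Liu, Han, Jin and Yang \cite{LHJY} added a dark fermion $\chi$ and a dark scalar $\phi$ to this model. They found leptogenesis down to $M_1\simeq3$ TeV, together with freeze-in DM, provided that the lightest neutrino mass obeys $m_1\lesssim10^{-11}$ eV.

A simple estimate shows why $m_1$ has to be so small. Write the Hubble rate as $H=T^2/M_*$, with $M_*=7.11\times10^{17}$ GeV for $g_*=106.75$. The CP asymmetry in $N_1$ decay and the decay parameter $K=\Gamma_1/H(M_1)$ satisfy
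\begin{equation}
|\epsilon_1|\lesssim\frac{3M_1m_3}{8\pi v_\nu^2},\qquad K\gtrsim\frac{m_1M_*}{4\pi v_\nu^2}.
\end{equation}
The baryon asymmetry is limited by $Y_{\Delta B}\lesssim10^{-3}|\epsilon_1|/K$, in which $v_\nu$ cancels. The observed value $Y_{\Delta B}^{\rm obs}=8.7\times10^{-11}$ \cite{Planck} then needs $m_1\lesssim10^{-9}~\eV\,(M_1/\TeV)$.

The closely related scotogenic model has the same feature \cite{Racker13,HPS}. The best results known to us there are those of Racker \cite{Racker24}. He obtains $M_1=2.5$ TeV with $m_1=10^{-11}$ eV when $N_1$ is produced by its own Yukawa couplings, and $M_1=1.3$ TeV with $m_1=10^{-15}$ eV when a thermal population is assumed. Any measurement of a nonzero $m_1$ would exclude all of these solutions.

A dark sector coupled to the $N_i$ provides further sources of CP violation \cite{FRV}. McKenna, Smirnov and Gorbahn \cite{MSG} showed that a hierarchy among the dark couplings enhances the asymmetry in $N_1$ decay, and reached $M_1=1.7$ TeV. Their point uses a dark coupling $\sqrt{4\pi}$ and an assumed thermal population of $N_1$, and its $N_1$ Yukawa coupling implies $m_1\lesssim10^{-5}$ eV. Borah, Dasgupta and Mahanta \cite{BDM} used the three-body decay of a dark fermion as light as 1 TeV, in a scotogenic model with $m_1=0$. They kept all the $N_i$ off shell; see also Refs.~\cite{Hambye,CIY}. Other low scale proposals rely on degenerate or oscillating $N_i$ \cite{PU,SY}, on interactions absent here \cite{LR,AHPS,DLS}, or on a degenerate dark pair with $M_2=10^9$ GeV \cite{CAP}.

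In this paper we keep the Lagrangian of Ref.~\cite{LHJY} and make $\chi$ heavy enough to decay into $\phi$ and an on-shell $N_1$. The lifetime of $\chi$ is not bounded by $m_1$, so the asymmetry can be produced as the washout ends. It arises from the interference of the $N_1$ pole with the $N_2$ continuum. Baryogenesis from a metastable thermal relic was proposed in Ref.~\cite{CS}, and the use of a resonance as the absorptive phase is also known \cite{EHS,DDKZ}. We combine these two ideas with the coupling hierarchy of Ref.~\cite{MSG}.

Our main result is that $M_1=2.4$ TeV gives the observed asymmetry for every allowed light neutrino mass matrix, with all abundances generated within the model. This has two costs. The dark couplings of $N_1$ and $N_2$ differ by about five orders of magnitude, and the DM is a freeze-out relic rather than a freeze-in one.

Section~\ref{SEC:TM} defines the model. In Sec.~\ref{SEC:LG} we derive the CP asymmetry, the abundance of $\chi$ and a lower bound on the efficiency. Section~\ref{SEC:DM} treats the DM. The bound is evaluated in Sec.~\ref{SEC:CA}, and Sec.~\ref{SEC:CL} summarizes the results.

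\section{The Model}\label{SEC:TM}

The new fields are the doublet $\Phi_\nu$, the neutrinos $N_i$, a Dirac singlet $\chi$ and a complex scalar singlet $\phi$. The last two are odd under a $Z_2$ symmetry. A global lepton number, carried by $\Phi_\nu$ but not by the $N_i$, keeps the Higgs doublet $\Phi$ from coupling to the $N_i$. The terms that we need are \cite{LHJY}
\begin{align}
-\mathcal L_Y&=\Big(y_{\alpha i}\overline{L}_\alpha\widetilde\Phi_\nu N_i+\lambda_i\bar\chi\phi N_i+\tfrac12M_i\overline{N_i^c}N_i+\hc\Big)+m_\chi\bar\chi\chi,\\
V&\supset-(\mu^2\Phi^\dag\Phi_\nu+\hc)+\lambda_\Phi\,\phi^\dag\phi\,\Phi^\dag\Phi+\lambda_\nu\,\phi^\dag\phi\,\Phi_\nu^\dag\Phi_\nu .
\end{align}
The components of $\Phi_\nu$ have a common mass $m_{\Phi_\nu}$, and $v_\nu\simeq\mu^2v/m_{\Phi_\nu}^2$ with $v\simeq246$ GeV. We take $\lambda_{1,2}$ real and positive, $\lambda_3=0$, and
\begin{equation}
m_{\Phi_\nu}<m_\phi<M_1,\qquad M_1+m_\phi<m_\chi\ll M_2<M_3 .
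\end{equation}

For both orderings we label the light masses by $m_1\le m_2\le m_3$, and denote the corresponding columns of the PMNS matrix by $U_k$. Let $y_i$ be the columns of $y$. With an overall sign absorbed in the $U_k$, the seesaw relation reads
\begin{equation}\label{eq:seesaw}
\frac{v_\nu^2}{2}\sum_i\frac{y_iy_i^T}{M_i}=\sum_km_kU_kU_k^T .
\end{equation}
To solve it, we introduce the unit vectors
\begin{equation}
u=e^{-i\pi/4}\,\frac{\sqrt{m_2}\,U_2+i\sqrt{m_3}\,U_3}{\sqrt{m_2+m_3}},\qquad
w=e^{i\pi/4}\,\frac{\sqrt{m_2}\,U_2-i\sqrt{m_3}\,U_3}{\sqrt{m_2+m_3}},
\end{equation}
and for $0<\rho<1$ we set
\begin{equation}\label{eq:y}
y_1=\sqrt{\frac{\xi M_1}{1+\rho^2}}\,(u+\rho w),\quad
y_2=-i\sqrt{\frac{\xi M_2}{1+\rho^2}}\,(u-\rho w),\quad
y_3=\frac{\sqrt{2m_1M_3}}{v_\nu}\,U_1 .
\end{equation}
Since $uw^T+wu^T=2(m_2U_2U_2^T+m_3U_3U_3^T)/(m_2+m_3)$, Eq.~\eqref{eq:seesaw} holds if
\begin{equation}\label{eq:xi}
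\xi=\frac{1+\rho^2}{2\rho}\,\frac{m_2+m_3}{v_\nu^2}.
\end{equation}
This is the Casas-Ibarra parametrization \cite{CI} with one complex angle, $\omega=\pi/4-\frac i2\ln\rho$. The product $u^\dag w=i(m_2-m_3)/(m_2+m_3)$ is imaginary, so $|y_i|^2=\xi M_i$ for $i=1,2$. Any light spectrum can therefore be accommodated at fixed $\xi$ by adjusting $v_\nu$. For $m_1=0$ the field $N_3$ decouples and can be omitted.

\section{Leptogenesis}\label{SEC:LG}

We begin with the decay of $\chi$. The two-body width is $\Gamma(\chi\to\phi N_1)=\lambda_1^2G(M_1^2)$, where
\begin{equation}
G(q^2)=\frac{m_\chi^2+q^2-m_\phi^2}{32\pi m_\chi^3}\sqrt{(m_\chi^2-q^2-m_\phi^2)^2-4q^2m_\phi^2}\,.
\end{equation}
The $N_1$ then decays promptly. With $r=m_{\Phi_\nu}^2/M_1^2$, its width and decay parameter are
\begin{equation}
\Gamma_1=\frac{\xi M_1^2}{8\pi}(1-r)^2,\qquad K=\frac{\xi M_*}{8\pi}(1-r)^2 .
\end{equation}

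The final state $\phi\,\ell_\alpha\Phi_\nu$ is also reached through a virtual $N_2$. Let $q$ be the momentum of the $\ell_\alpha\Phi_\nu$ pair, and $D_j=(q^2-M_j^2+iM_j\Gamma_j)^{-1}$. A lepton is produced from $\bar\chi$ by the mass term of the $N_j$ propagator, and from $\chi$ by the momentum term. The two spin sums are $2p_\chi\!\cdot p_\ell$ and $4(p_\chi\!\cdot q)(p_\ell\cdot q)-2q^2p_\chi\!\cdot p_\ell$. Averaging over the lepton direction replaces $p_\ell$ by $\frac12(1-m_{\Phi_\nu}^2/q^2)\,q$, after which the second sum is $q^2$ times the first. Hence
\begin{align}
\frac{d\Gamma(\bar\chi\to\phi^*\ell_\alpha\Phi_\nu)}{dq^2}&=\mathcal G(q^2)\Big|\sum_j\lambda_jy_{\alpha j}M_jD_j\Big|^2,\label{eq:d1}\\
\frac{d\Gamma(\chi\to\phi\,\ell_\alpha\Phi_\nu)}{dq^2}&=\mathcal G(q^2)\,q^2\Big|\sum_j\lambda_jy_{\alpha j}D_j\Big|^2,\label{eq:d2}
\end{align}
where $\mathcal G=G\,(1-m_{\Phi_\nu}^2/q^2)^2/16\pi^2$. The CP conjugate rates follow from $y\to y^*$.

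Summed over flavors, the $|D_1|^2$ term of each rate gives half of the two-body width, as it should. The $|D_2|^2$ terms give a continuum width. It is largest for massless scalars, so to leading order in $m_\chi^2/M_2^2$
\begin{equation}\label{eq:cont}
\Gamma_{\rm cont}\le\frac{\lambda_2^2\,\xi\,m_\chi^3}{768\pi^3M_2}.
\end{equation}
The total width is $\Gamma_\chi=\lambda_1^2G(M_1^2)+\Gamma_{\rm cont}$, and we call the two-body branching ratio $B$.

We define $\epsilon_\alpha$ as the integral of Eqs.~\eqref{eq:d1} and \eqref{eq:d2} minus their conjugates, divided by $2\Gamma_\chi$. It is the mean lepton number of flavor $\alpha$ released per decay. For any complex $a$ and $b$,
\begin{equation}
|aD_1+bD_2|^2-|a^*D_1+b^*D_2|^2=-4\,{\rm Im}(ab^*)\,{\rm Im}(D_1D_2^*).
\end{equation}
The pole of $D_1$ lies inside the phase space, so ${\rm Im}(D_1D_2^*)=\pi\delta(q^2-M_1^2)/(M_2^2-M_1^2)$ for narrow widths. The two rates contribute in the ratio $M_2:M_1$, and together they give
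\begin{equation}\label{eq:eps}
\epsilon_\alpha=-\epsilon_0\,\frac{{\rm Im}(y_{\alpha1}y_{\alpha2}^*)}{|y_1||y_2|},\qquad
\epsilon_0=\frac{B(1-r)^2}{8\pi}\,\frac{\lambda_2}{\lambda_1}\,\frac{\xi M_1\sqrt{M_1M_2}}{M_2-M_1}.
\end{equation}
The factor $\lambda_2/\lambda_1$ is unrelated to neutrino masses. This is why the Davidson-Ibarra bound does not apply.

At the same order, the continuum pair can rescatter into $N_1$, and we must check that this does not cancel Eq.~\eqref{eq:eps}. Near the pole, unitarity fixes the amplitude for a final state $f$ to be
\begin{equation}
\mathcal A_f=h_f+a_f\Big(g-i\sum_{f'}a_{f'}^*h_{f'}\Big)D_1,\qquad\sum_f|a_f|^2=M_1\Gamma_1 .
\end{equation}
Here $h_f$ is the continuum amplitude, while $g$ and $a_f$ describe the production and the decay of $N_1$. The pole contribution to $\int dq^2|\mathcal A_f|^2$ that is linear in $h$ equals
\begin{equation}
2\pi\Big(\frac{|a_f|^2}{M_1\Gamma_1}\sum_{f'}I_{f'}-I_f\Big),\qquad I_f={\rm Im}(g^*a_f^*h_f).
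\end{equation}
Its sum over $f$ vanishes, so $\chi$ and $\bar\chi$ have equal widths. The first term carries no lepton number, because $N_1$ decays equally into $\ell_\alpha$ and $\bar\ell_\alpha$ at tree level. The second term is the one computed above. As a further check, the dark loop asymmetry in Eq.~(25) of Ref.~\cite{MSG} describes the crossed process. Multiplied by $\Gamma_{N_1}$ and divided by the dark partial width, it reproduces the magnitude of $\sum_\alpha\epsilon_\alpha$ for $B=1$, $r=0$ and $M_1\ll M_2$.

We next bound the abundance of $\chi$. We assume a reheating temperature above $M_2$ and no primordial asymmetries. Decays and inverse decays of $N_2$ then thermalize $\chi$ if $\lambda_2^2M_*/(16\pi M_2)\gg1$. Once $N_2$ has disappeared, the main loss is $\chi\chi\to\phi\phi$ and its conjugate. The $t$ and $u$ channel exchanges of $N_2$ give a spin-averaged $|\mathcal M|^2=2\lambda_2^4\,p_1\!\cdot p_2/M_2^2$. The total yield of $\chi$ and $\bar\chi$ therefore obeys
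\begin{equation}
\frac{dY_\chi}{dt}=-\frac{s\langle\sigma v\rangle}{2}\big[Y_\chi^2-(Y_\chi^{eq})^2\big]-(\Gamma_\chi+\Gamma_{\rm sc})(Y_\chi-Y_\chi^{eq}),\qquad
\langle\sigma v\rangle\le\frac{\lambda_2^4}{32\pi M_2^2},
\end{equation}
where $s$ is the entropy density. The rate $\Gamma_{\rm sc}$ collects the three $2\to2$ crossings of the continuum decay, for which $|\mathcal M|^2=2\lambda_2^2\xi\,p_\chi\!\cdot p_\ell/M_2$. In units of $\lambda_2^2\xi/(16\pi^3M_2)$, the lepton target contributes $T^3$ and the two scalar targets together at most $T^3+m_\chi T^2/2$. We have used Boltzmann statistics and massless targets.

Choose a temperature $T_0\ll M_2$. As $Y_\chi^{eq}$ decreases with time, $Y_\chi(T_0)\ge Y_\chi^{eq}(T_0)$. Dropping the positive terms in $Y_\chi^{eq}$ and integrating down to the sphaleron freeze-out temperature $T_s$, we find $Y_\chi=Y_0e^{-\Gamma_\chi t}$ with
\begin{equation}\label{eq:Y0}
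Y_0\ge e^{-\tau}\left[\frac1{Y_\chi^{eq}(T_0)}+\frac{\lambda_2^4}{64\pi M_2^2}\,\frac{s(T_0)}{H(T_0)}\right]^{-1},\qquad
\tau=\frac{\lambda_2^2\xi M_*}{16\pi^3M_2}\Big(2T_0+\frac{m_\chi}2\ln\frac{T_0}{T_s}\Big).
\end{equation}
The losses occur at $T\sim m_\chi$ and the decays at $T\sim T_s\ll m_\chi$, so we treat $Y_0$ as constant during the decays.

We fix $\lambda_1$ by the condition $\Gamma_\chi=H(T_s)$. With $z=M_1/T$ and $z_s=M_1/T_s$, the fraction of $\chi$ that has decayed is $f(z)=1-e^{-z^2/2z_s^2}$. Each decay releases an entropy $m_\chi/T$ \cite{ST}. To first order in $Y_0$, this dilutes the asymmetry by
\begin{equation}
\Delta=1+\sqrt{\pi/2}\;m_\chi Y_0/T_s .
\end{equation}

We now turn to the washout. All three flavors are resolved, and the $\mu^2$ term keeps $\mu_{\Phi_\nu}=\mu_\Phi$. Let $\mu_\alpha$ be the chemical potential of $\ell_\alpha$, and $X_\alpha=Y_{\Delta L_\alpha}-Y_{\Delta B}/3$. The Yukawa, sphaleron and hypercharge conditions \cite{HT,NNRR} give $\mu_\Phi=\frac4{21}\sum_\beta\mu_\beta$ and $6sX_\alpha/T^2=3\mu_\alpha+\frac{16}{63}\sum_\beta\mu_\beta$. Inverting,
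\begin{equation}
\mu_\alpha+\mu_\Phi=\frac{6s}{T^2}\sum_\beta C_{\alpha\beta}X_\beta,\qquad C_{\alpha\beta}=\frac13\delta_{\alpha\beta}+\frac{20}{711}.
\end{equation}
A relativistic $\Phi_\nu$ would lower $20/711$ to $4/207$ and strengthen the bound below. The reaction density of inverse decays is $M_1^2T\mathcal K_1(z)\Gamma_1/\pi^2$, where $\mathcal K_n$ is a modified Bessel function. The Boltzmann equations are then
\begin{equation}\label{eq:BE}
\frac{dX_\alpha}{dz}=\epsilon_\alpha Y_0f'(z)-\frac{6K}{\pi^2}z^3\mathcal K_1(z)\,(PCX)_\alpha,\qquad P={\rm diag}\big(|y_{\alpha1}|^2/|y_1|^2\big).
\end{equation}

The washout matrix has a fixed flavor structure, so Eq.~\eqref{eq:BE} can be solved exactly. Take all $P_{\alpha\alpha}>0$; the other cases follow by continuity. Define the unit vector $p_\alpha=\sqrt{P_{\alpha\alpha}}$ and the real symmetric matrix
\begin{equation}
A=P^{1/2}CP^{1/2}=\frac13P+\frac{20}{711}pp^T .
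\end{equation}
Its eigenvalues lie between $0$ and $A_m=257/711$. Since $PC=P^{1/2}AP^{-1/2}$, the total asymmetry at $z_s$ is
\begin{equation}
\sum_\alpha X_\alpha=Y_0\,p^TF(A)P^{-1/2}\epsilon,\qquad
F(x)=\int_0^{z_s}\!dz\,f'(z)\exp\Big[-x\,\frac{6K}{\pi^2}\int_z^{z_s}\!dz'\,z'^3\mathcal K_1(z')\Big].
\end{equation}
Write $y_1=|y_1|\Theta p$, with $\Theta$ a diagonal matrix of phases. The matrix $\hat F=\Theta F(A)\Theta^\dag$ is Hermitian. Its eigenvalues lie between $F(A_m)$ and $F(0)$, because $F$ is decreasing. Inserting Eq.~\eqref{eq:eps}, we obtain
\begin{equation}\label{eq:YB}
Y_{\Delta B}=-\frac{c_s}{\Delta}\sum_\alpha X_\alpha=\frac{c_sY_0\,\epsilon_0\,\kappa}{\Delta},\qquad
\kappa=\frac{{\rm Im}(y_2^\dag\hat Fy_1)}{|y_1||y_2|}.
\end{equation}
The sphaleron factor $c_s$ is $28/79$ in the symmetric phase and $12/37$ in the broken phase \cite{HT}.

With the couplings of Eq.~\eqref{eq:y}, $(1+\rho^2)\kappa$ is the real part of $(u-\rho w)^\dag\hat F(u+\rho w)$. The mixed terms $\rho(u^\dag\hat Fw-w^\dag\hat Fu)$ are purely imaginary and drop out. Therefore
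\begin{equation}\label{eq:kappa}
\kappa=\frac{u^\dag\hat Fu-\rho^2\,w^\dag\hat Fw}{1+\rho^2}\ \ge\ \frac{F(A_m)-\rho^2F(0)}{1+\rho^2}.
\end{equation}
At fixed $\xi$, the right-hand side contains no light neutrino mass, mixing angle or phase.

It remains to evaluate $F$. Clearly $F(0)=1-e^{-1/2}$. The function $z^3e^z\mathcal K_1(z)$ is increasing, since $(z\mathcal K_1)'=-z\mathcal K_0>-z\mathcal K_1$. The washout exponent in $F(A_m)$ is thus at most $W(e^{z_s-z}-1)$, where
\begin{equation}
W=A_m\,\frac{6K}{\pi^2}\,z_s^3\mathcal K_1(z_s).
\end{equation}
Moreover, $f'$ is increasing on $[0,z_s]$. Keeping only $z>z_s-3$ in the integral gives
\begin{equation}\label{eq:F}
F(A_m)\ge f'(z_s-3)\,e^W\big[E_1(W)-E_1(e^3W)\big],
\end{equation}
with $E_1$ the exponential integral.

\section{Dark Matter}\label{SEC:DM}

The lightest $Z_2$ odd particle is $\phi$. The coupling $\lambda_\nu$ keeps it in equilibrium through $\phi\phi^*\leftrightarrow\Phi_\nu\Phi_\nu^\dag$, and $\Phi_\nu$ decays quickly to quarks by mixing with $\Phi$. Summing over the two components of the doublet,
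\begin{equation}\label{eq:sv}
\langle\sigma v\rangle_\phi\simeq\frac{\lambda_\nu^2}{16\pi m_\phi^2}\sqrt{1-m_{\Phi_\nu}^2/m_\phi^2}\,.
\end{equation}
A self-conjugate relic heavier than 10 GeV needs about $2.2\times10^{-26}~{\rm cm^3/s}$ \cite{SDB}. A complex scalar needs twice this, or $3.8\times10^{-9}~\GeV^{-2}$. For $m_\phi=450$ GeV and $m_{\Phi_\nu}=400$ GeV, Eq.~\eqref{eq:sv} gives $\lambda_\nu\simeq0.29$.

Each $\chi$ decay produces a $\phi$, but these particles annihilate away before freeze-out. At $T\simeq m_\phi/25=18$ GeV we have $\Gamma_\chi t\gtrsim T_s^2/2T^2\simeq27$. The yield $Y_0$ cannot exceed the relativistic value $7.8\times10^{-3}$, so by then $Y_\chi\lesssim2\times10^{-14}$. This is small compared with the final yield $Y_\phi\simeq10^{-12}$, and the standard freeze-out result applies.

Scattering on a nucleon of mass $m_n$ proceeds through Higgs exchange, with $\lambda_{\rm eff}\simeq\lambda_\Phi+\lambda_\nu v_\nu^2/v^2$. For $f_n=0.3$ the cross section is \cite{CKSW}
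\begin{equation}
\sigma_{\rm SI}=\frac{\lambda_{\rm eff}^2f_n^2m_n^4}{4\pi m_h^4m_\phi^2}\simeq4\times10^{-48}~{\rm cm^2}\left(\frac{\lambda_{\rm eff}}{0.01}\right)^2 .
\end{equation}
For $|\lambda_\Phi|\le5\times10^{-3}$ and $v_\nu\le30$ GeV, this is below the LZ limit of about $10^{-47}~{\rm cm^2}$ at this mass \cite{LZ}.

\section{Combined Analysis}\label{SEC:CA}

We use one set of parameters for all light neutrino mass matrices:
\begin{gather}
M_1=2.4~\TeV,\quad M_2=100~\TeV,\quad M_3=10M_2,\quad m_\chi=4~\TeV,\nonumber\\
m_\phi=450~\GeV,\quad m_{\Phi_\nu}=400~\GeV,\quad\lambda_2=6\times10^{-3},\quad\xi=4\times10^{-12}~\GeV^{-1},\quad\rho=e^{-2}.\label{eq:BP}
\end{gather}
The last choice means ${\rm Im}\,\omega=1$. Equation~\eqref{eq:xi} then fixes
\begin{equation}
v_\nu=30.7~\GeV\,\sqrt{(m_2+m_3)/\eV}\,.
\end{equation}
Oscillation data \cite{NuFit} and the KATRIN limit of $0.45$ eV \cite{KATRIN} restrict $m_2+m_3$ to the range from $0.058$ to $0.9$ eV. Thus $7~\GeV<v_\nu<30~\GeV$.

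We take $T_s=131.7$ GeV \cite{DRT} and $T_0=2m_\chi/3$. The thermalization parameter $\lambda_2^2M_*/(16\pi M_2)$ is $5\times10^6$, while on-shell $N_2$ is negligible at $T_0=M_2/37.5$. At $T_0$ the new fields raise $g_*$ to at most 118. The first two terms of the alternating Fermi-Dirac series then give
\begin{equation}
Y_\chi^{eq}(T_0)\ge\frac{45}{118\,\pi^4}\cdot\frac94\Big[\mathcal K_2(3/2)-\frac12\mathcal K_2(3)\Big]=4.87\times10^{-3}.
\end{equation}
The remaining quantities follow by substitution and are listed in Table~\ref{TAB:num}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{llll}
Quantity & Value & Quantity & Value\\ \hline
$\Gamma_\chi=H(T_s)$ & $2.44\times10^{-14}$ GeV & $z_s$ & $18.22$\\
$\Gamma_{\rm cont}$, Eq.~\eqref{eq:cont} & $\le3.9\times10^{-15}$ GeV & $z_s^3\mathcal K_1(z_s)$ & $2.21\times10^{-5}$\\
$B$ & $\ge0.84$ & $K$ & $1.07\times10^5$\\
$G(M_1^2)$ & $32.8$ GeV & $W$ & $0.519$\\
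$\lambda_1$ & $2.73\times10^{-8}\sqrt B$ & $e^W[E_1(W)-E_1(e^3W)]$ & $0.903$\\
$\epsilon_0$, Eq.~\eqref{eq:eps} & $1.26\times10^{-5}\sqrt B$ & $f'(z_s-3)$ & $0.0323$\\
$s(T_0)/H(T_0)$ & $\le9.34\times10^{22}~\GeV^2$ & $F(A_m)$, Eq.~\eqref{eq:F} & $\ge0.0291$\\
$\tau$ & $0.023$ & $\rho^2F(0)$ & $0.0072$\\
$Y_0$, Eq.~\eqref{eq:Y0} & $\ge3.6\times10^{-3}$ & $\kappa$, Eq.~\eqref{eq:kappa} & $\ge0.0215$
\end{tabular}
\end{ruledtabular}
\caption{The formulas of Sec.~\ref{SEC:LG} evaluated at the point of Eq.~\eqref{eq:BP}.}
\label{TAB:num}
\end{table}

The ratio $Y_0/\Delta=Y_0/(1+38Y_0)$ increases with $Y_0$, and $\epsilon_0\ge1.15\times10^{-5}$. With the smaller sphaleron factor, Eq.~\eqref{eq:YB} gives
\begin{equation}\label{eq:main}
Y_{\Delta B}\ \ge\ \frac{12}{37}\cdot\frac{3.6\times10^{-3}}{1.14}\cdot1.15\times10^{-5}\cdot0.0215\ \simeq\ 2.5\times10^{-10}.
\end{equation}
This has the correct sign and is 2.9 times the observed value. It holds for both orderings, every $m_1\le0.45$ eV, and all mixing angles and phases.

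To match the data exactly, we increase $\lambda_1$. At $\lambda_1=3\times10^{-5}$ we have $\epsilon_0<1.2\times10^{-8}$. Since $|\kappa|\le1$ and the net number of decays per unit entropy is at most $7.8\times10^{-3}$, the asymmetry there is below $4\times10^{-11}$. By continuity, for each light neutrino mass matrix an intermediate $\lambda_1$ gives $Y_{\Delta B}=Y_{\Delta B}^{\rm obs}$. A larger $\lambda_1$ only makes $\chi$ decay earlier, so the DM abundance is unchanged. Table~\ref{TAB:cmp} compares this result with earlier work.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{llll}
Model & $M_1$ [TeV] & $m_1$ [eV] & Decaying population\\ \hline
$\nu$2HDM with dark sector \cite{LHJY} & $\gtrsim3$ & $\lesssim10^{-11}$ & assumed thermal\\
Scotogenic \cite{Racker24} & $1.3$ & $10^{-15}$ & assumed thermal\\
Scotogenic \cite{Racker24} & $2.5$ & $10^{-11}$ & produced in the model\\
Type-I with dark sector \cite{MSG} & $1.7$ & $\lesssim10^{-5}$ & assumed thermal\\
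This work & $2.4$ & $0$ to $0.45$ & produced in the model
\end{tabular}
\end{ruledtabular}
\caption{Non-resonant leptogenesis from decays with a TeV scale $N_1$.}
\label{TAB:cmp}
\end{table}

The processes omitted from Eq.~\eqref{eq:BE} are small. The CP asymmetries in $N_1$ and $N_2$ decays are at most of order $3\xi M_1/16\pi\simeq6\times10^{-10}$, so they contribute no more than about $10^{-12}$ to $Y_{\Delta B}$. There is no one-loop contribution from $N_3$, because $y_3$ is orthogonal to $y_{1,2}$. The standard $\Delta L=2$ washout term \cite{BDP}, rescaled by $(v/v_\nu)^4$, is below $2\times10^{-4}/z^2$. Leptons scatter on the relic $\chi$ at a rate below $10^{-3}H$ near $T_s$.

Equation~\eqref{eq:main} is a bound within the leading order Boltzmann description, and we can only estimate the corrections to that description. Raising $T_s$ by its uncertainty of $2.3$ GeV \cite{DRT} lowers the bound by about 20\%. The energy density of $\chi$ increases $H(T_s)$ by less than 10\%, and time dilation slows its decay by about 5\%. We expect changes of about 10\% from the Higgs expectation value and the equation of state near $T_s$. Together these are well within the factor 2.9. We do not claim that 2.4 TeV is the minimum, although $W$ grows by about 90\% for each 100 GeV by which $M_1$ is lowered.

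The hierarchy $\lambda_1/\lambda_2\simeq4\times10^{-6}$ in Table~\ref{TAB:num} is an input. It is radiatively stable, since loops shift $\lambda_1$ by only $\lambda_2|y_1||y_2|/16\pi^2\sim2\times10^{-12}$, up to a logarithm. The seesaw involves only a mild cancellation, as $N_1$ and $N_2$ each contribute $1.9\,(m_2+m_3)$ to Eq.~\eqref{eq:seesaw}. The corrections $|y_i|^2M_i^2/4\pi^2$ and $\lambda_2^2M_2^2/4\pi^2$ to the squared scalar masses are below $(200~\GeV)^2$, so the model is natural in the sense of Ref.~\cite{CFV}.

Finally, the accessible new states are the DM and the doublet $\Phi_\nu$. The latter behaves like the heavy doublet of a type-I 2HDM with $\tan\beta=v/v_\nu$ between 8 and 33. Its mass lies above $2m_t$, where the collider limits collected in Ref.~\cite{LHJY} do not reach these values of $v_\nu$.

\section{Conclusion}\label{SEC:CL}

We have shown that TeV scale leptogenesis in the $\nu$2HDM with a dark fermion and a dark scalar does not require a nearly massless neutrino. When $\chi$ is heavier than $N_1$, its late decay generates a lepton asymmetry through the interference of the $N_1$ pole with the $N_2$ continuum. The asymmetry per decay is enhanced by $\lambda_2/\lambda_1$ and reaches $10^{-5}$ with real dark couplings. The flavored Boltzmann equations have a closed solution, which bounds the efficiency from below for every PMNS matrix.

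For $M_1=2.4$ TeV and $M_2=100$ TeV, the observed asymmetry is obtained for either ordering and any $m_1$ up to the laboratory limit. This replaces the earlier condition $m_1\lesssim10^{-11}$ eV, and no initial population of heavy particles has to be postulated. The same parameters accommodate a 450 GeV scalar as the DM. Low scale leptogenesis in this model would therefore survive a measurement of the absolute neutrino mass by cosmology, beta decay or neutrinoless double beta decay.

\end{document}
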